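\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\QED}{$\mathcal{QED}$.\medskip}

\begin{document}

\title{Testing $e^{o(n)}$ Zero Restrictions in a High Dimensional\\ Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wild bootstrap max-test of $k$ zero restrictions in an iid linear regression, where the key parameters are estimated one at a time. Hill (2023) justifies the test for $\ln k=o(n^{1/7})$, and the sharpest Gaussian approximations stop at $\ln k=o(n^{1/3})$. We prove that the same statistic can be calibrated whenever $\ln k=o(n)$, by perturbing only a subset of the residuals. We assume sub-Gaussian covariates, four error moments, and pairwise partial correlations bounded away from $\pm1$. Size is asymptotically exact, and the test attains the optimal detection rate $\sqrt{\ln(k)/n}$. If all residuals are perturbed, skewness matching multipliers allow $\ln k=o(n^{1/2})$. A smoothed maximum reaches both ranges with no condition on the correlations. Both ranges are sharp in order. With neither the correlation condition nor smoothing, every full wild bootstrap can have size tending to one once $\ln(k)/n^{1/3}\to\infty$.
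\end{abstract}

\section{Introduction}

Interactions, group indicators and basis expansions generate candidate regressors far faster than observations accumulate. It is therefore useful to know how many regressors can be tested for relevance at once. Let $\{x_t,y_t\}_{t=1}^n$ be iid, with $x_t=[x_{\delta,t}',x_{\theta,t}']'$ and
\begin{equation}
y_t=\delta_0'x_{\delta,t}+\theta_0'x_{\theta,t}+\epsilon_t,\qquad E[\epsilon_tx_t]=0. \label{model}
\end{equation}
The nuisance parameter $\delta_0$ has fixed dimension $k_\delta\ge0$, while $\theta_0$ has dimension $k=k_n\ge3$. We test $H_0:\theta_0=0$ against $H_1:\theta_0\ne0$, and write $L\equiv\ln k$.

Hill (2023) regresses $y_t$ on $x_{(i),t}\equiv[x_{\delta,t}',x_{\theta,i,t}]'$ separately for each $i\le k$. Let $\hat\theta_i$ be the least squares coefficient on $x_{\theta,i,t}$ and $\theta_i^*$ its population value. He shows that $H_0$ holds exactly when every $\theta_i^*$ vanishes, and proposes the weighted statistic
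\[
\T_n=\max_{1\le i\le k}|\sqrt n\,\mathcal W_{n,i}\hat\theta_i|.
\]
His main theorem says that a Gaussian wild bootstrap p-value gives a correctly sized and consistent test when $L=o(n^{1/7})$. For this range he takes homoscedastic errors, and covariates whose fourth powers are at worst sub-exponential.

The exponent $1/7$ is inherited from Chernozhukov, Chetverikov and Kato (2013), and the underlying theory has since advanced. Deng and Zhang (2020) and Chernozhukov, Chetverikov, Kato and Koike [CCKK] (2022) reach $1/5$. Chernozhukov, Chetverikov and Koike (2023) and Aronow and Lopatto (2026) reach $1/3$ for well conditioned covariance matrices. Lopes and Masini (2026) give nearly $n^{-1/2}$ Gaussian and bootstrap rates for arbitrary covariance. CCKK (2026) obtain the Gaussian approximation error $L^{3/2}/\sqrt n$ for arbitrary covariance, up to powers of $\ln n$, and remove those powers for bounded vectors under a pairwise correlation gap.

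That route ends at $1/3$, since skewness then invalidates the Gaussian approximation itself (Fang and Koike, 2021). Koike's (2024) expansions for skewness matching bootstraps also assume $L^3\le n$. We know of no bootstrap theory for max-statistics of correlated, skewed data beyond this point.

We go beyond it by dispensing with the Gaussian approximation. Our bootstrap multiplies $m\le n$ of the residuals by random weights and leaves the others untouched. We prove that size is asymptotically exact if $m\to\infty$ and
\[
m(L/n)^{q/2}\to0,
\]
where $q=3$ in general, and $q=4$ for skewness matching multipliers under Assumption \ref{a3}. There are three consequences.

First, a suitable $m$ exists whenever $L=o(n)$. Heteroscedasticity and misspecification are allowed, and the multipliers may be Gaussian. No test can be uniformly consistent outside this range.

Second, the usual choice $m=n$ is valid for $L=o(n^{1/2})$ under skewness matching. This also gives a result for the maximum of a vector of sample means.

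Third, a smoothed version of $\T_n$ reaches both ranges with arbitrary correlation among the tested covariates. For $\T_n$ itself we need pairwise partial correlations bounded away from $\pm1$. Hill does not assume this, but we show that the full bootstrap cannot pass $n^{1/3}$ without some such condition. We do not treat his remaining case of heavy tailed covariates with polynomial $k$.

Several ingredients are borrowed. Lindeberg replacement for a smoothed maximum comes from Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2013). Skewness matching is due to Liu (1988) and Mammen (1993), and Deng and Zhang (2020) use it to compare a maximum directly with its bootstrap version. Our Lemma \ref{lm:sep} is a non-Gaussian, conditional form of the integration by parts bound on overlaps in spin glass theory (see Chatterjee, 2014).

Conditioning on part of the sample is the idea behind data splitting (Cox, 1975; Kim and Ramdas, 2024). Selecting a covariate on one subsample and testing it on another controls size in any dimension, and Luedtke and van der Laan (2018) analyze a sequential version for maximal correlations when $L=o(n^{1/2})$. Those methods replace the max-statistic by a different one. We calibrate the full sample maximum itself.

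Section \ref{sec:stat} introduces the statistics and Section \ref{sec:boot} contains the bootstrap theory. Section \ref{sec:sharp} shows the bounds are sharp, and Section \ref{sec:con} concludes. Assumptions and all proofs are in the appendix.

The data distribution may change with $n$. Constants $c,K\in(0,\infty)$ do not depend on $n$ or on any index, and may change between appearances. Inequalities are for large $n$. $|\cdot|$ is the Euclidean or Frobenius norm, $a\wedge b=\min\{a,b\}$, and $awp1$ means with probability tending to one. $P^*$ and $E^*$ condition on the sample.

\section{Max-Test and Smoothed Max-Test\label{sec:stat}}

Let $\hat h_i$ be the mean squared residual from regressing $x_{\theta,i,t}$ on $x_{\delta,t}$. Fix $\nu\in[0,1]$ and set
\[
\mathcal W_{n,i}\equiv\hat h_i^{\nu},\qquad s_i\equiv\sqrt n\,\mathcal W_{n,i}\hat\theta_i .
\]
The weights are flat when $\nu=0$. When $\nu=1/2$ they are inverse standard errors under $H_0$, up to a common factor. When $\nu=1$ the $s_i$ are scores. If some regression is singular the statistics may be defined arbitrarily.

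Throughout, $q=3$, except that we may take $q=4$ if Assumption \ref{a3} holds. The number $m=m_n\le n$ of perturbed residuals satisfies
\begin{equation}
m\to\infty,\qquad m(L/n)^{q/2}\to0. \label{R}
\end{equation}
Let $\lambda=\lambda_n>0$ be any sequence with
\begin{equation}
\lambda^2n/L\to\infty,\qquad m\lambda^2\to\infty,\qquad m\lambda^q\to0. \label{S}
\end{equation}
Under (\ref{R}), one choice is $\lambda^4=m^{-2/q}\max\{L/n,1/m\}$. Put $b\equiv\lambda\sqrt n$. The max-statistic and its smoothed version are
\[
\T_n=\max_{i\le k}|s_i|,\qquad \T_n^{s}\equiv\frac1b\ln\sum_{i=1}^k\left(e^{bs_i}+e^{-bs_i}\right).
\]
They differ by at most $\ln(2k)/b=o(\sqrt L)$. For $\T_n$, the sequence $\lambda$ appears only in the proofs.

\subsection{Representation}

Let $u_{i,t}$ and $v_t=y_t-\delta^{(0)\prime}x_{\delta,t}$ be the residuals from the population projections of $x_{\theta,i,t}$ and $y_t$ on $x_{\delta,t}$. Thus $v_t=\epsilon_t$ under $H_0$. Define $\iota\equiv[0_{k_\delta}',1]'$, $h_i\equiv E[u_{i,t}^2]$, and
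\[
w_{i,t}\equiv[x_{\delta,t}',u_{i,t}]',\quad \hat H_i\equiv\frac1n\sum_{t=1}^nw_{i,t}w_{i,t}',\quad H_i\equiv E[\hat H_i],\quad f(H)\equiv\frac{H^{-1}\iota}{(\iota'H^{-1}\iota)^{\nu}}.
\]
Replacing $x_{\theta,i,t}$ by $u_{i,t}$ changes neither $\hat\theta_i$ nor $\hat h_i$. Hence $s_i=n^{-1/2}\sum_tf(\hat H_i)'w_{i,t}v_t$.

Let $f_i$ be $f$ composed with the projection onto a closed ball of symmetric matrices centered at $H_i$. The radius is a small constant, so the $f_i$ are uniformly bounded and Lipschitz. For $i\le k$ and $e\in\mathbb R^n$ put
\[
a_{i,t}=-a_{k+i,t}\equiv f_i(\hat H_i)'w_{i,t},\qquad S_j(e)\equiv\lambda\sum_{t=1}^ne_ta_{j,t}v_t\quad(1\le j\le2k).
\]
For $S\in\mathbb R^{2k}$ and a threshold $z\in[-\infty,\infty)$, define $\Lambda(S)\equiv\ln\sum_{j=1}^{2k}e^{S_j}$ and the probabilities
\[
\pi_0(S,z)\equiv\frac{e^z}{e^z+e^{\Lambda(S)}},\qquad \pi_j(S,z)\equiv\frac{e^{S_j}}{e^z+e^{\Lambda(S)}}\quad(1\le j\le 2k).
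\]
Write $\pi_j(S)\equiv\pi_j(S,-\infty)$, and let $\one$ be the vector of ones. Let $\F$ be generated by observations $m+1,\dots,n$. It is trivial when $m=n$.

\subsection{Anti-Concentration}

The next result takes the place of Gaussian anti-concentration. It says that the statistic rarely lies within $O(1/b)$ of a given threshold, and that the two largest $|s_i|$ rarely lie that close to each other.

\begin{lemma}\label{lm:sep}
Let Assumption \ref{a1} and (\ref{S}) hold, and put $S=S(\one)$.

\noindent$a.$ Under $H_0$, $E[\pi_0(S,z)\{1-\pi_0(S,z)\}]\to0$ uniformly over $\F$-measurable $z$.

\noindent$b.$ Let Assumption \ref{a2} also hold. Then $\sum_j\pi_j(S)^2\overset{p}{\to}1$ under $H_0$. The same is true under $H_1$ if $\mathrm{Var}(y_t|x_t)\ge c$ a.s.
\end{lemma}

\begin{remark}
One inequality yields both claims, because the threshold can be treated as an extra coordinate whose summands are zero.
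\end{remark}

\section{Parametric Bootstrap\label{sec:boot}}

Regress $y_t$ on $x_{\delta,t}$ to obtain $\hat\delta^{(0)}$ and residuals $\hat v_t$. Draw iid multipliers $\eta_1,\dots,\eta_m$, and set
\[
y_t^*\equiv\hat\delta^{(0)\prime}x_{\delta,t}+\eta_t\hat v_t\quad(t\le m),\qquad y_t^*\equiv y_t\quad(t>m).
\]
Compute $\tilde s_i$ from $\{x_t,y_t^*\}_{t=1}^n$ just as $s_i$ is computed from the sample. Let $T$ be either $\T_n$ or $\T_n^s$, and let $\tilde T$ be the same function of the $\tilde s_i$. With $\mathcal R_n\to\infty$ independent repetitions, the p-value is
\[
\tilde p_n\equiv\frac1{\mathcal R_n}\sum_{r=1}^{\mathcal R_n}I(\tilde T_r>T).
\]
We reject at level $\alpha\in(0,1)$ when $\tilde p_n<\alpha$. Hill's algorithm is the case $T=\T_n$, $m=n$ and $\eta_t\sim N(0,1)$.

Write $e^*\equiv[\eta_1,\dots,\eta_m,1,\dots,1]'$. The first lemma removes the effect of estimating the residuals.

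\begin{lemma}\label{lm:exp}
Let Assumption \ref{a1} and (\ref{S}) hold. Under either hypothesis, $bs_i=S_i(\one)$ for all $i\le k$ $awp1$, and $\max_{i\le k}|b\tilde s_i-S_i(e^*)|\overset{p}{\to}0$.
\end{lemma}

The second compares $S(e^*)$ with $S(\one)$ through functions
\begin{equation}
\Phi(S)=\sum_{j,l=0}^{2k}\chi_{jl}\,\pi_j(S,z)\pi_l(S,z),\qquad\chi_{jl}\in[0,1]\text{ non-random}. \label{Phi}
\end{equation}
Both $\pi_0(S,z)$ and $\sum_j\pi_j(S)^2$ have this form.

\begin{lemma}\label{lm:comp}
Let $H_0$, Assumption \ref{a1} and (\ref{S}) hold, with Assumption \ref{a3} if $q=4$. For every $\F$-measurable $z$ and every $\Phi$ in (\ref{Phi}),
\[
E\left|E^*[\Phi(S(e^*))]-E[\Phi(S(\one))|\F]\right|\le K(m\lambda^q)^{1/2}.
\]
\end{lemma}

\begin{remark}
We keep $\hat H_i$ inside the statistic. Replacing it by $H_i$ leaves a remainder $O_p(L/\sqrt n)$, while $\T_n$ may fluctuate on the scale $L^{-1/2}$. That step alone would restrict us to $L=o(n^{1/3})$.
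\end{remark}

These lemmas yield our main result.

\begin{theorem}\label{th:size}
Let $H_0$, Assumption \ref{a1} and (\ref{R}) hold, with Assumption \ref{a3} if $q=4$. Suppose either that $T=\T_n$ and Assumption \ref{a2} holds, or that $T=\T_n^s$ and $\lambda$ satisfies (\ref{S}). Then
\[
\sup_{z\in\mathbb R}\left|P^*(\tilde T\le z)-P(T\le z|\F)\right|\overset{p}{\to}0\qquad\text{and}\qquad P(\tilde p_n<\alpha)\to\alpha .
\]
In particular, (\ref{R}) holds in each of the following cases:

\noindent$(i)$ $\ln k=o(n)$, $q=3$ and $m=\lfloor\min\{(n/L)^{5/4},n/2\}\rfloor$;

\noindent$(ii)$ $\ln k=o(n^{1/2})$, $q=4$ and $m=n$;

\noindent$(iii)$ $\ln k=o(n^{1/3})$, $q=3$ and $m=n$.
\end{theorem}

\begin{remark}
Take $k_\delta=0$, $y_t=\epsilon_t=1$ and $\nu=1$. Then $s_i=n^{-1/2}\sum_tx_{\theta,i,t}$ for centered iid vectors with sub-Gaussian coordinates. By $(ii)$, under a pairwise correlation gap the skewness matching multiplier bootstrap consistently estimates the law of $\max_i|s_i|$ for $L=o(n^{1/2})$. The Gaussian approximation bounds of CCKK (2026) require $L=o(n^{1/3})$ in the worst case.
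\end{remark}

\begin{remark}
Hill's max-t-test uses the residual variance of each small regression. With $\nu=1/2$, this divides $s_i$ and $\tilde s_i$ by $(\hat\sigma^2-s_i^2/n)^{1/2}$, where $\hat\sigma^2=n^{-1}\sum_t\hat v_t^2$. The common factor $\hat\sigma$ does not affect the p-value. Under $H_0$, Lemmas \ref{lm:exp} and \ref{lm:max} give $\max_i(|s_i|+|\tilde s_i|)=O_p(\sqrt L)$. The remaining factor therefore moves $bT$ and $b\tilde T$ by $O_p(bL^{3/2}/n)=o_p(n\lambda^4)$. This is negligible when $m=n$, so $(ii)$ and $(iii)$ give correct size for that test as well.
\end{remark}

We measure distance from the null by $\mu_n\equiv\max_{i\le k}|\theta_i^*|$.

\begin{theorem}\label{th:power}
Let Assumption \ref{a1} and (\ref{R}) hold, with $m=n$ or $m\le n/2$. Then $P(\tilde p_n<\alpha)\to1$ in each of the following cases.

\noindent$a.$ $T=\T_n^s$, $\lambda$ satisfies (\ref{S}), and $\mu_n/\lambda\to\infty$.

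\noindent$b.$ $T=\T_n$ and $\mu_n^2\min\{n/L,m\}\to\infty$. If $m<n$ we also require Assumption \ref{a2} and $\mathrm{Var}(y_t|x_t)\ge c$ a.s.
\end{theorem}

\begin{remark}
In cases $(i)$--$(iii)$ we have $m\ge cn/L$, so the condition in $(b)$ is $\mu_n/\sqrt{L/n}\to\infty$. In $(a)$, $\lambda$ may exceed $\sqrt{L/n}$ by a factor that diverges arbitrarily slowly. The local alternatives in Hill (2023) have size $\sqrt{L\mathcal M_n/n}$, where $\mathcal M_n=E\max_i|x_{(i),t}|^4$ can diverge.
\end{remark}

\section{Sharpness of the Bounds\label{sec:sharp}}

The next result explains the correlation condition, the limit $n^{1/2}$ and the limit $n$, in that order. A random sign equals $\pm1$ with equal probability. In all three parts $k_\delta=0$.

\begin{theorem}\label{th:sharp}
$a.$ Let $T=\T_n$, $m=n$ and $L/n^{1/3}\to\infty$. For every multiplier law in Assumption \ref{a1}.c there are null models with $P(\tilde p_n<\alpha)\to1$. They have covariates in $\{-1,1\}$, nonsingular $E[x_tx_t']$, and bounded errors with $E[\epsilon_t|x_t]=0$ and $E[\epsilon_t^2|x_t]=1$.

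\noindent$b.$ Let $T=\T_n$, $m=n$, $L/n^{1/2}\to\infty$ and $L=o(n)$. Let Assumption \ref{a1}.c hold with $E[\eta_t^3]=1$. If the covariates and errors are independent random signs, then $P(\tilde p_n<\alpha)\to1$ under $H_0$.

\noindent$c.$ Let $(x_t,\xi_t)$ be standard normal in $\mathbb R^{k+1}$ and $\mu^2\le\frac14\min\{L/n,1\}$. Let $y_t=\xi_t$ under $P_0$, and $y_t=\mu x_{\theta,i,t}+\sqrt{1-\mu^2}\,\xi_t$ under $P_i$. Every test satisfies $\min_{1\le i\le k}P_i(\text{reject})\le P_0(\text{reject})+k^{-1/4}$.
\end{theorem}

\begin{remark}
CCKK (2026) give symmetric examples showing that vanishing skewness does not improve the Gaussian approximation for unrestricted covariance. Part $(a)$ is a bootstrap counterpart that covers all multiplier laws. Part $(c)$ is the standard second moment bound, included for completeness. It shows that the rate in Theorem \ref{th:power} is optimal, and that if $L\ge cn$ some alternatives of fixed magnitude cannot be detected.
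\end{remark}

\section{Conclusion\label{sec:con}}

The limit $\ln k=o(n^{1/3})$ of the Gaussian approximation is not a limit on bootstrap max-tests. Given a correlation gap or slight smoothing, skewness matching extends the range to $o(n^{1/2})$, and perturbing fewer residuals extends it to $o(n)$. Our results are asymptotic, and when $m<n$ the power statement concerns rates only. Finite sample choices of $m$ and $\lambda$, heavy tailed covariates and dependent data remain to be studied.

\appendix
\numberwithin{equation}{section}
\section{Appendix}

\subsection{Assumptions}

\begin{assumption}\label{a1}
$a.$ $(\epsilon_t,x_t)$ are iid, $E[\epsilon_tx_t]=0$, $E[\epsilon_t^4]\le K$, $E[\epsilon_t^2|x_t]\ge c$ a.s., and $\sum_i|\theta_{0,i}|\le K$.

\noindent$b.$ $E\exp(cx_{j,t}^2)\le K$ for every scalar covariate, and the eigenvalues of each $E[x_{(i),t}x_{(i),t}']$ are at least $c$.

\noindent$c.$ The $\eta_t$ are iid and independent of the sample. Their law is fixed, with $E[\eta_t]=0$, $E[\eta_t^2]=1$ and $E[\eta_t^4]<\infty$.
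\end{assumption}

\begin{assumption}\label{a2}
$|E[u_{i,t}u_{l,t}]|\le(1-c)\sqrt{h_ih_l}$ for all $i\ne l$.
\end{assumption}

\begin{assumption}\label{a3}
$E[\eta_t^3]=1$; $E[\epsilon_t^4\exp(cx_{j,t}^2)]\le K$ for every scalar covariate; and either $E[\epsilon_t|x_t]=0$ a.s. or $\nu=1$.
\end{assumption}

\begin{remark}
Assumption \ref{a1} follows from the conditions of Hill (2023) in each of his three cases with exponential $k$. Assumption \ref{a2} allows a singular covariance matrix and strong common factors. The moment bound in Assumption \ref{a3} holds if the covariates are bounded, if $E[\epsilon_t^4|x_t]\le K$, or if $E|\epsilon_t|^{4+c}\le K$. Mammen's (1993) two point multipliers have $E[\eta_t^3]=1$.
\end{remark}

\subsection{Proofs of Main Results}

By (\ref{S}), $\lambda\to0$, $1/n\le L/n\le\lambda^2$ and $m\lambda^4\to0$. The projection coefficients defining $u_{i,t}$ are bounded by Assumption \ref{a1}.b. Hence $E\exp(c|w_{i,t}|^2)\le K$, and $H_i$ is block diagonal with eigenvalues in $[c,K]$. Since $v_t=\epsilon_t+\sum_i\theta_{0,i}u_{i,t}$, we have $E[v_t^4]\le K$. Also $E[v_tw_{i,t}]=h_i\theta_i^*\iota$.

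Bernstein's inequality gives $\max_i|\hat H_i-H_i|=O_p(\sqrt{L/n})$. So $f_i(\hat H_i)=f(\hat H_i)$ for all $i$ $awp1$, and
\begin{equation}
\max_{i\le k}|f_i(\hat H_i)-h_i^{\nu-1}\iota|=O_p(\sqrt{L/n}). \label{f}
\end{equation}
Set $w_{k+i,t}=w_{i,t}$, $w_{0,t}=0$ and $a_{0,t}=0$. Then $|a_{j,t}|\le K|w_{j,t}|$ for $0\le j\le2k$. For an array $g=(g_j)$ write $\langle g\rangle_S\equiv\sum_{j=0}^{2k}\pi_j(S,z)g_j$. Functions inside the brackets act entry by entry, and $a_t=(a_{j,t})_j$, $|w_t|=(|w_{j,t}|)_j$.

We begin with two supporting lemmas. The first is an elementary multiplier inequality, cf. Mendelson (2016).

\begin{lemma}\label{lm:max}
Let $(Y_t,x_t)$, $t\le r$, be independent with scalar $Y_t$ and $E[Y_t^4]\le K$. Put $\tau^2=r/L$. Then
\begin{gather}
E\max_i\sum_{t\le r}Y_t^2|w_{i,t}|^2I(|w_{i,t}|\le\tau)\le Kr,\label{small}\\
E\max_i\Big(\sum_{t\le r}|Y_t||w_{i,t}|I(|w_{i,t}|>\tau)\Big)^2\le KrL,\label{large}\\
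E\max_i\Big|\sum_{t\le r}(Y_tw_{i,t}-E[Y_tw_{i,t}])\Big|^2\le KrL.\label{mult}
\end{gather}
\end{lemma}

\noindent\textbf{Proof.} Put $g_{i,t}=\min\{|w_{i,t}|^2,|w_{i,t}|^4/\tau^2\}$ and $Q=\max_i\sum_{t\le r}g_{i,t}$. For small $c$,
\[
Ee^{cg_{i,t}}\le1+c\tau^{-2}E[|w_{i,t}|^4e^{c|w_{i,t}|^2}]\le1+K/\tau^2 .
\]
Thus $Ee^{cQ}\le ke^{Kr/\tau^2}\le e^{KL}$, which gives $E[Q^2]\le KL^2$. By Cauchy--Schwarz, the maxima in (\ref{small}) and (\ref{large}) are at most $(\tau^2Q\sum_tY_t^4)^{1/2}$ and $Q\sum_tY_t^2$. A second use of Cauchy--Schwarz bounds their expectations as claimed.

For (\ref{mult}), symmetrize with random signs and split each term at $|w_{i,t}|=\tau$. Bound the large part by (\ref{large}). Given the data, the sub-Gaussian maximal inequality bounds the expected squared maximum of the small part by $KL$ times the maximum in (\ref{small}). \QED

The second lemma isolates the effect of one observation. Fix $t\le m$ and an $\F$-measurable $z$. Let each $e_s$ be a prescribed one of $0$, $1$ and $\eta_s$, with $e_t=0$. Let $\G_t$ be generated by the observations and multipliers with index other than $t$. Put $S=S(e)$. Let $S^-$ and $a_t^-$ be $S$ and $a_t$ computed with $\hat H_i-w_{i,t}w_{i,t}'/n$ in place of $\hat H_i$. Then $S^-$ is $\G_t$-measurable. Finally, let $\Phi$ be as in (\ref{Phi}), or let $\Phi(S)=\ln(e^z+e^{\Lambda(S)})$, and put
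\[
\varphi(\omega)\equiv\Phi(S+\omega a_t).
\]

\begin{lemma}\label{lm:loo}
There are an event $B\in\G_t$ and a variable $\Gamma\ge1$, not involving $\eta_t$, with the following properties.

\noindent$a.$ $P(B^c)\le K\lambda^4/n$ and $E[(1+|v_t|^3)\Gamma|\G_t]\le K$. Under $H_0$, also $E[|\epsilon_t|^q\Gamma|\G_t]\le K$.

\noindent$b.$ On $B$, $|\varphi^{(r)}(\omega)|\le K\Gamma^{1/2}$ for $|\omega|\le1$ and $1\le r\le4$.

\noindent$c.$ Under $H_0$, $E[I_B\{\Phi(S)-\Phi(S^-)\}^2]\le K\lambda^4$ and $E|E[I_B\epsilon_t\varphi'(0)|\G_t]|\le K\varrho$. Here $\varrho=\lambda^2$ in general, and $\varrho=\lambda/\sqrt n$ under Assumption \ref{a3}.
\end{lemma}

\noindent\textbf{Proof. Claim (a).} Since $f_i$ is Lipschitz,
\begin{equation}
|S_j-S_j^-|\le\kappa|w_{j,t}|^2,\qquad|a_{j,t}-a_{j,t}^-|\le K|w_{j,t}|^3/n,\label{lip}
\end{equation}
where
\[
\kappa\equiv\frac{K\lambda}n\max_i\Big|\sum_{s\ne t}e_sv_sw_{i,s}\Big|
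\]
is $\G_t$-measurable. If $\nu=1$ the last entry of $f_i$ is identically one, and we define $\kappa$ with $x_{\delta,s}$ in place of $w_{i,s}$.

By H\"older's inequality there is $c_0>0$ with $E[(1+|v_t|^3)\exp(c_0|w_{i,t}|^2)]\le K$. Under $H_0$ and Assumption \ref{a3} the power $3$ may be replaced by $4$. Put
\[
B\equiv\{\kappa\le c_0/4\},\qquad\Gamma\equiv\langle\exp(c_0|w_t|^2)\rangle_{S^-}.
\]
The probabilities in $\Gamma$ are $\G_t$-measurable, which gives the moment bounds. Next,
\[
\kappa^2\le K\lambda^2\Big(\frac1n\sum_se_s^2v_s^2\Big)\Big(\max_i\frac1n\sum_s|w_{i,s}|^2\Big).
\]
By Chernoff's bound, the last factor exceeds a large constant with probability at most $e^{-n}$. The middle factor has mean at most $K$ and variance at most $K/n$. Chebyshev's inequality gives $P(B^c)\le K\lambda^4/n$.

\textbf{Claim (b).} Let $J,J'$ be independent draws from $\pi(S',z)$, and let $d^1,\dots,d^r$ be directions, each extended by a zero entry at index $0$. The corresponding derivative of $\ln(e^z+e^\Lambda)$ at $S'$ is the joint cumulant of the $d^l_J$. For (\ref{Phi}) it is the joint cumulant of $\chi_{JJ'}$ and the $d_J^l+d_{J'}^l$. H\"older's inequality therefore yields
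\begin{equation}
|D^r\Phi(S')[d^1,\dots,d^r]|\le K\prod_{l=1}^r\langle|d^l|^r\rangle_{S'}^{1/r},\qquad 1\le r\le4.\label{der}
\end{equation}
Suppose $|S_j'-S_j^-|\le C_j\equiv\kappa|w_{j,t}|^2+K|w_{j,t}|$ for all $j$. For any $g\ge1$, Jensen's inequality gives
\[
\langle g\rangle_{S'}\le\langle ge^C\rangle_{S^-}/\langle e^{-C}\rangle_{S^-}\le\langle ge^C\rangle_{S^-}\langle e^C\rangle_{S^-}\le\langle g^2e^{2C}\rangle_{S^-}.
\]
Take $g=(1+|w_t|)^8$. On $B$ the right side is at most $K\Gamma$, so
\begin{equation}
\langle(1+|w_t|)^4\rangle_{S'}\le K\Gamma^{1/2}.\label{tilt}
\end{equation}
This applies to $S'=S+\omega a_t$ with $|\omega|\le1$, and to every $S'$ on the segment from $S^-$ to $S$. Combined with (\ref{der}), it proves $(b)$.

\textbf{Claim (c).} Under $H_0$, (\ref{mult}) gives $E[\kappa^2]\le K\lambda^2L/n\le K\lambda^4$. If $\nu=1$, then $E[\kappa^2]\le K\lambda^2/n$. By (\ref{lip})--(\ref{tilt}), on $B$,
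\[
|\Phi(S)-\Phi(S^-)|\le K\kappa\Gamma^{1/2},\qquad|\varphi'(0)-D\Phi(S^-)[a_t^-]|\le K(\kappa+1/n)\Gamma .
\]
The first bound and $(a)$ give the first assertion.

The variable $\epsilon_tD\Phi(S^-)[a_t^-]$ is a linear combination of the $\epsilon_tw_{i,t}$ with $\G_t$-measurable coefficients, so its conditional mean is zero. Hence $E|E[I_B\epsilon_t\varphi'(0)|\G_t]|\le K(E\kappa+1/n)$. This is at most $K\lambda^2$, and at most $K\lambda/\sqrt n$ if $\nu=1$. If $E[\epsilon_t|x_t]=0$ the conditional mean is exactly zero, because $\varphi'(0)$ involves observation $t$ only through $x_t$. \QED

\noindent\textbf{Proof of Lemma \ref{lm:sep}.} Let $\xi_t=\epsilon_t$ under $H_0$, and $\xi_t=v_t-E[v_t|x_t]$ under $H_1$. In both cases $E[\xi_tw_{i,t}]=0$, $E[\xi_t^2|x_t]\ge c$ and $E[\xi_t^4]\le K$. Put
\[
X_{j,t}=a_{j,t}\xi_t,\quad S^t=S-\lambda X_t,\quad p_j=\pi_j(S,z),\quad\Delta_{jl,t}=(X_{j,t}-X_{l,t})^2\wedge1 .
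\]
We use the following consequence of sampling without replacement. For exchangeable $V_1,\dots,V_n$,
\begin{equation}
E\Big(\sum_{t\le m}V_t-\frac mn\sum_{t\le n}V_t\Big)^2\le\frac mnE\sum_{t\le n}V_t^2.\label{exch}
\end{equation}

\textbf{Step 1.} Fix $t\le m$. We have $\pi_j(S^t,z)=p_je^{-d_j}$, where $d_j-\lambda X_{j,t}$ does not depend on $j$. Since $(1-e^{-d})d\ge(d^2\wedge1)/2$ for all real $d$,
\begin{align}
\lambda\left(\langle X_t\rangle_S-\langle X_t\rangle_{S^t}\right)&=\sum_jp_j(1-e^{-d_j})d_j\ge\frac12\sum_jp_j(d_j^2\wedge1)\notag\\
&\ge\frac18\sum_{j,l}p_jp_l\{(d_j-d_l)^2\wedge1\}\ge\frac{\lambda^2}8\sum_{j,l}p_jp_l\Delta_{jl,t}.\label{path}
\end{align}

\textbf{Step 2.} We claim $|E\langle X_t\rangle_{S^t}|\le K\lambda^2$. Under $H_1$ the expectation is zero, since $S^t$ and $a_t$ involve observation $t$ only through $x_t$. Under $H_0$, apply Lemma \ref{lm:loo}.c with $e_s=I(s\ne t)$ and $\Phi=\ln(e^z+e^\Lambda)$. The event $B^c$ contributes at most $KP(B^c)E[|\epsilon_t|\max_i|w_{i,t}|]\le K\lambda^4\sqrt L/n$.

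\textbf{Step 3.} Write $\langle X_t\rangle_S=(1-p_0)V_t$ with $V_t=\sum_{j\ge1}\pi_j(S)X_{j,t}$. Split $V_t=V_t'+V_t''$, where $V_t'$ collects the terms with $|w_{j,t}|\le\sqrt{n/L}$. Both sequences are exchangeable over $t\le n$, because $S$ and the $\hat H_i$ are symmetric functions of the sample. Lemma \ref{lm:max} gives
\[
E\sum_{t\le n}V_t'^2\le Kn,\qquad E\sum_{t\le n}|V_t''|\le K\sqrt{nL},\qquad E\Big|\sum_{t\le n}V_t\Big|\le K\sqrt{nL}.
\]
Apply (\ref{exch}) to $V'$ and the triangle inequality to $V''$. This yields $E|\sum_{t\le m}V_t|\le K(\sqrt m+m\sqrt{L/n})$. Now average (\ref{path}) over $t\le m$ and use Step 2:
\begin{equation}
E\Big[\frac1m\sum_{t\le m}\sum_{j,l}p_jp_l\Delta_{jl,t}\Big]\le K\Big(\lambda+\frac1{\lambda\sqrt m}+\frac{\sqrt{L/n}}\lambda\Big)\to0.\label{over}
\end{equation}

\textbf{Step 4.} We show that, $awp1$,
\begin{equation}
\frac1n\sum_{t\le n}\Delta_{jl,t}\ge c\label{gap}
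\end{equation}
simultaneously for all pairs $(j,0)$ with $j\ge1$, and under Assumption \ref{a2} for all pairs $j\ne l$. Put $X_{i,t}^\circ=-X^\circ_{k+i,t}=h_i^{\nu-1}u_{i,t}\xi_t$ and $X^\circ_{0,t}=0$. For each such pair, $W=X_{j,t}^\circ-X_{l,t}^\circ$ has $E[W^2]\ge c$ and $E|W|^3\le K$. So for a large constant $M$,
\[
E[W^2\wedge1]\ge M^{-2}(c-K/M)>0.
\]
Hoeffding's inequality, a union bound and $L=o(n)$ give (\ref{gap}) with $X^\circ$ in place of $X$. By (\ref{f}) and Cauchy--Schwarz, $\max_jn^{-1}\sum_t|X_{j,t}-X_{j,t}^\circ|=O_p(\sqrt{L/n})$. Since $x^2\wedge1$ is Lipschitz, (\ref{gap}) follows.

\textbf{Step 5.} For $(a)$, keep only the terms with $l=0$ in (\ref{over}). They sum to $p_0(1-p_0)m^{-1}\sum_{t\le m}A_t$, where the $A_t=\sum_{j\ge1}\pi_j(S)\Delta_{j0,t}\in[0,1]$ are exchangeable. By (\ref{exch}) and (\ref{gap}), $m^{-1}\sum_{t\le m}A_t\ge c$ $awp1$. This event does not involve $z$, so $(a)$ follows.

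For $(b)$, take $z=-\infty$. By exchangeability, the expectation in (\ref{over}) is unchanged if we average over all $t\le n$. By (\ref{gap}), that average is at least $c(1-\sum_j\pi_j(S)^2)$ $awp1$. \QED

\noindent\textbf{Proof of Lemma \ref{lm:exp}.} Work on the event that $f_i(\hat H_i)=f(\hat H_i)$ for all $i$. There $bs_i=S_i(\one)$. Since $y_t^*=y_t+(e_t^*-1)\hat v_t$,
\[
b\tilde s_i=S_i(e^*)-\lambda\sum_{t\le m}(\eta_t-1)a_{i,t}x_{\delta,t}'(\hat\delta^{(0)}-\delta^{(0)}),
\]
and $\hat\delta^{(0)}-\delta^{(0)}=O_p(n^{-1/2})$.

By (\ref{f}), $a_{i,t}$ is a bounded multiple of $u_{i,t}$ plus a linear function of $x_{\delta,t}$ with coefficients uniformly $O_p(\sqrt{L/n})$. The coefficients do not depend on $t$. Apply (\ref{mult}) with $Y_t$ an entry of $(\eta_t-1)x_{\delta,t}$, and use $E[x_{\delta,t}u_{i,t}]=0$. This gives
\[
\max_i\Big|\sum_{t\le m}(\eta_t-1)a_{i,t}x_{\delta,t}\Big|=O_p(\sqrt{mL}+m\sqrt{L/n})=O_p(\sqrt{mL}).
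\]
The remainder is thus $O_p(\lambda\sqrt{mL/n})=O_p((m\lambda^4)^{1/2})=o_p(1)$. \QED

\noindent\textbf{Proof of Lemma \ref{lm:comp}.} We bound the bias and variance of $E^*\Phi(S(e^*))$ given $\F$.

\textbf{Bias.} For $t\le m$ apply Lemma \ref{lm:loo} with $e=[\eta_1,\dots,\eta_{t-1},0,1,\dots,1]'$, and write $\varphi_t$ for $\varphi$. Telescoping gives
\[
\Phi(S(e^*))-\Phi(S(\one))=\sum_{t\le m}\{\varphi_t(\lambda\epsilon_t\eta_t)-\varphi_t(\lambda\epsilon_t)\}.
\]
On $B$, for $r\in\{2,3,4\}$ and every real $\omega$,
\begin{equation}
\Big|\varphi_t(\omega)-\sum_{l<r}\varphi_t^{(l)}(0)\omega^l/l!\Big|\le K|\omega|^r\Gamma^{1/2}.\label{tay}
\end{equation}
For $|\omega|\le1$ this is Taylor's theorem. For $|\omega|>1$, bound each term separately, using $0\le\varphi_t\le1$ and Lemma \ref{lm:loo}.b.

Take $r=q$ and integrate out $\eta_t$. We have $E[\eta_t]=0$ and $E[\eta_t^l]=1$ for $2\le l<q$. Hence, on $B$,
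\[
\left|E_{\eta_t}\varphi_t(\lambda\epsilon_t\eta_t)-\varphi_t(\lambda\epsilon_t)+\lambda\epsilon_t\varphi_t'(0)\right|\le K|\lambda\epsilon_t|^q\Gamma .
\]
On $B^c$ the $t$th summand is at most one in absolute value. Since $\F\subset\G_t$, Lemma \ref{lm:loo} yields
\[
E\left|E[\Phi(S(e^*))-\Phi(S(\one))|\F]\right|\le Km(\lambda\varrho+\lambda^q)\le K(m\lambda^q)^{1/2}.
\]
The last step uses $m\lambda\varrho=m\lambda^3$ if $q=3$, and $m\lambda\varrho=m\lambda^2/\sqrt n\le(m\lambda^4)^{1/2}$ if $q=4$.

\textbf{Variance.} Now apply Lemma \ref{lm:loo} with $e$ equal to $e^*$, except that $e_t=0$. Use (\ref{tay}) with $r=2$, together with $0\le\varphi_t\le1$. On $B$,
\[
|E_{\eta_t}\varphi_t(\lambda\epsilon_t\eta_t)-\varphi_t(0)|^2\le\min\{1,K\lambda^4\epsilon_t^4\Gamma\}\le K|\lambda\epsilon_t|^q\Gamma .
\]
Jensen's inequality and Lemma \ref{lm:loo}.a,c then give
\[
E\{E^*\Phi(S(e^*))-E^*\Phi(S^-)\}^2\le K\lambda^q .
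\]
The variable $E^*\Phi(S^-)$ does not involve observation $t$. The Efron--Stein inequality, applied to observations $1,\dots,m$, therefore gives $E[\mathrm{Var}(E^*\Phi(S(e^*))|\F)]\le Km\lambda^q$. \QED

\noindent\textbf{Proof of Theorem \ref{th:size}.} If $T=\T_n$, fix any $\lambda$ satisfying (\ref{S}). Write $\Lambda=\Lambda(S(\one))$ and $\Lambda^*=\Lambda(S(e^*))$. We first show that
\begin{equation}
bT=\Lambda+o_p(1),\qquad b\tilde T=\Lambda^*+o_p(1).\label{TL}
\end{equation}
For $\T_n^s$ this is Lemma \ref{lm:exp}. For $\T_n$ we also use
\begin{equation}
0\le\Lambda(S)-\max_jS_j=-\ln\max_j\pi_j(S)\le-\ln\sum_j\pi_j(S)^2.\label{soft}
\end{equation}
The right side is $o_p(1)$ at $S(\one)$ by Lemma \ref{lm:sep}.b. By Lemma \ref{lm:comp} it is then $o_p(1)$ at $S(e^*)$ too.

Let $\zeta$ be standard logistic and independent of all other variables. Define
\begin{align*}
G(z)&\equiv P(\Lambda+\zeta\le z|\F)=E[\pi_0(S(\one),z)|\F],\\
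\hat G(z)&\equiv P^*(\Lambda^*+\zeta\le z)=E^*[\pi_0(S(e^*),z)].
\end{align*}
Both are smooth and strictly increasing, and $G'(z)=E[\pi_0(1-\pi_0)|\F]$. Let $z$ be the first rational, in a fixed enumeration, with $G'(z)\ge\frac12\sup G'$. It is $\F$-measurable, so Lemma \ref{lm:sep}.a gives $\sup G'\overset{p}{\to}0$.

Next apply Lemma \ref{lm:comp} at the $\F$-measurable points $G^{-1}(r/N)$, $1\le r<N$. By monotonicity, $\sup|\hat G-G|\le1/N+o_p(1)$ for each fixed $N$. Hence $\sup|\hat G-G|\overset{p}{\to}0$.

The variable $U=G(\Lambda+\zeta)$ is uniform on $[0,1]$ given $\F$, and $U^*=\hat G(\Lambda^*+\zeta)$ is uniform given the sample. By (\ref{TL}) and the last two paragraphs, $G(bT)=U+o_p(1)$ and $G(b\tilde T)=U^*+o_p(1)$. Since $G$ is strictly increasing,
\[
\sup_z|P(bT\le z|\F)-G(z)|\overset{p}{\to}0,\qquad\sup_z|P^*(b\tilde T\le z)-G(z)|\overset{p}{\to}0 .
\]
This proves the first claim. It also gives
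\[
\tilde p_n=P^*(\tilde T>T)+O_p(\mathcal R_n^{-1/2})=1-U+o_p(1),
\]
which proves the second. In case $(i)$, $m\to\infty$ and $m(L/n)^{3/2}\le(L/n)^{1/4}\to0$. Cases $(ii)$ and $(iii)$ are immediate. \QED

\noindent\textbf{Proof of Theorem \ref{th:power}.} In case $(b)$ set $\lambda^4=\max\{L/n,1/m\}\min\{\mu_n^2,m^{-2/q}\}$. Then in both cases (\ref{S}) holds and $\mu_n/\lambda\to\infty$. Since $E[\tilde p_n]=P(\tilde T>T)$, it suffices to show that $T>\tilde T$ $awp1$.

Take $z=-\infty$ and $X_{j,t}=a_{j,t}v_t$. Let $S^{(t)}=\lambda\sum_{s\ge t}X_s$, so that $S^{(1)}=S(\one)$. Choose $i$ with $|\theta_i^*|=\mu_n$. By Kolmogorov's inequality, uniformly in $t$,
\[
\sum_{s\ge t}v_sw_{i,s}=(n-t+1)h_i\theta_i^*\iota+O_p(\sqrt n).
\]
Since $f_i(\hat H_i)'\iota\ge c$ and $\sqrt n\mu_n\to\infty$, we have $awp1$
\begin{equation}
\max_jS_j^{(t)}\ge c\lambda n\mu_n\quad\text{for all }t\le n/2+1.\label{sig}
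\end{equation}

If $m=n$, (\ref{mult}) with $Y_t=\eta_tv_t$ gives $\Lambda(S(e^*))\le\ln(2k)+O_p(\lambda\sqrt{nL})=O_p(n\lambda^2)$. The claim then follows from (\ref{sig}) and Lemma \ref{lm:exp}.

Now let $m\le n/2$. We move away from $S^{(m+1)}$ along two paths. The first adds $\lambda\eta_tX_t$ in the order $t=1,\dots,m$ and ends at $S(e^*)$. The second adds $\lambda X_t$ in the order $t=m,\dots,1$ and ends at $S(\one)$. Apply Lemma \ref{lm:loo} with $\Phi=\Lambda$ at each step. With probability at least $1-Km\lambda^4$, all $2m$ events $B$ occur and $\lambda|v_t|(1+|\eta_t|)\le1$ for all $t\le m$. On this event, expand each step to first order, at its starting point on the first path and at its end point on the second. By Lemma \ref{lm:loo}.a,b,
\begin{align}
\Lambda(S(e^*))-\Lambda(S^{(m+1)})&=\lambda\sum_{t\le m}\eta_tv_t\varphi_t'(0)I_{B_t}+O_p(m\lambda^2),\label{p1}\\
\Lambda(S(\one))-\Lambda(S^{(m+1)})&=\lambda\sum_{t\le m}V_t+O_p(m\lambda^2),\qquad V_t\equiv\langle X_t\rangle_{S^{(t)}}.\label{p2}
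\end{align}
Here $\varphi_t$ and $B_t$ belong to the first path. The summands in (\ref{p1}) are martingale differences with bounded variance. Thus (\ref{p1}) is $O_p(\lambda\sqrt m+m\lambda^2)=O_p(m\lambda^2)$.

Let $\mathcal E_t$ be generated by observations $1,\dots,t-1$ and the unordered collection of observations $t,\dots,n$. These $\sigma$-fields increase, $S^{(t)}$ and the $\hat H_i$ are $\mathcal E_t$-measurable, and $V_t$ is $\mathcal E_{t+1}$-measurable. Given $\mathcal E_t$, observation $t$ is uniform on the collection. The entropy bound $\langle S\rangle_S\ge\Lambda(S)-\ln(2k)$ and (\ref{sig}) give, $awp1$ for all $t\le m$,
\[
\lambda E[V_t|\mathcal E_t]=\frac{\langle S^{(t)}\rangle_{S^{(t)}}}{n-t+1}\ge\frac{c\lambda n\mu_n-\ln(2k)}{n-t+1}\ge c\lambda\mu_n/2 .
\]
Split $V_t=V_t'+V_t''$ at $|w_{j,t}|=\sqrt{n/L}$ as before. Conditional uniformity, $n-t+1\ge n/2$, (\ref{small}) and (\ref{large}) give $E[V_t'^2]\le K$ and $E|V_t''|\le K\sqrt{L/n}$. Hence
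\[
\sum_{t\le m}(V_t-E[V_t|\mathcal E_t])=O_p(\sqrt m+m\sqrt{L/n})=O_p(m\lambda).
\]
Subtracting (\ref{p1}) from (\ref{p2}) now yields
\[
\Lambda(S(\one))-\Lambda(S(e^*))\ge m\lambda^2\{c\mu_n/\lambda-O_p(1)\}\overset{p}{\to}\infty .
\]
By Lemma \ref{lm:exp}, $b\tilde T\le\Lambda(S(e^*))+o_p(1)$. Also $bT=\Lambda(S(\one))+o_p(1)$, where for $\T_n$ we use (\ref{soft}) and Lemma \ref{lm:sep}.b. \QED

The proof of Theorem \ref{th:sharp} uses one more lemma, obtained by exponential tilting.

\begin{lemma}\label{lm:signs}
Let $\sigma_{i,t}$, $i\le N$, $t\le n$, be independent random signs, independent of multipliers $\eta=(\eta_t)_{t\le n}$ that satisfy Assumption \ref{a1}.c. Suppose $\ell\equiv\ln N\to\infty$ and $\ell=o(n)$. Put $M(e)=\max_i|\sum_te_t\sigma_{i,t}|$. For some $\omega\sim\sqrt{2\ell/n}$,
\[
\omega\{M(\eta)-M(\one)\}\le O_p(1+\ell/\sqrt n)-\{E[\eta_t^4]-1+o_p(1)\}\,\ell^2/(3n).
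\]
\end{lemma}

\noindent\textbf{Proof.} Let $\psi=\ln\cosh$. Define $\omega>0$ by $n\{\omega\psi'(\omega)-\psi(\omega)\}=\ell-\frac12\ln\ell$, and put $x_0=n\psi'(\omega)$. Then $\omega\sim\sqrt{2\ell/n}$ and $e^{n\psi(\omega)-\omega x_0}=\sqrt\ell/N$. Fix $C>0$.

Tilt the law of $V=\sum_t\sigma_{1,t}$ by $e^{\omega V}$. The tilted mean is $x_0$ and the tilted variance is $n(1+o(1))$. By the Berry--Esseen theorem, the event $\omega(V-x_0)\in[-C,1-C]$ has tilted probability at least $c/\sqrt\ell$ for large $n$, with $c$ free of $C$. Hence $P(\omega V\ge\omega x_0-C)\ge ce^C/N$. Independence over $i$ gives $\omega M(\one)\ge\omega x_0-O_p(1)$.

Now condition on $\eta$, tilt $V=\sum_t\eta_t\sigma_{1,t}$ in the same way, and put $\Psi=\sum_t\psi(\omega\eta_t)$. The tilted variance is at least $n/2$, and $\sum_t|\eta_t|^3\le Kn$, $awp1$. By Berry--Esseen, every interval of length $1/\omega$ then has tilted probability at most $K/\sqrt\ell$. Summing over consecutive intervals gives $P(V\ge x|\eta)\le Ke^{\Psi-\omega x}/\sqrt\ell$. At $\omega x=\omega x_0+\Psi-n\psi(\omega)+C$ this bound equals $Ke^{-C}/N$. Symmetry and a union bound give
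\[
\omega M(\eta)\le\omega x_0+\Psi-n\psi(\omega)+O_p(1).
\]
Finally, $\{\psi(x)-x^2/2+x^4/12\}/x^4$ is bounded and tends to zero as $x\to0$. Therefore
\[
\Psi-n\psi(\omega)=\frac{\omega^2}2\sum_t(\eta_t^2-1)-\frac{n\omega^4}{12}\{E[\eta_t^4]-1+o_p(1)\},
\]
and the first term is $O_p(\ell/\sqrt n)$. \QED

\noindent\textbf{Proof of Theorem \ref{th:sharp}.} In $(a)$ and $(b)$ we have $\hat h_i=1$ and $\hat v_t=\epsilon_t$. It suffices there to show that $T>\tilde T$ $awp1$.

\textbf{Claim (a).} Choose integers $J$ with $J/n^{1/3}\to\infty$, $J=o(n^{1/2})$ and $4^J\le k$. Give each observation an independent label $C_t\in\{0,\dots,J\}$, with $P(C_t=l)=\rho/n$ for $l\ge1$. The constant $\rho>0$ is chosen below. Index the covariates by $(d,i)\in\{-1,1\}^J\times\{1,\dots,2^J\}$, and repeat some of them to reach $k$ in total.

If $C_t=0$, covariate $(d,i)$ equals a random sign $\sigma_{i,t}$, and $\epsilon_t$ is a random sign, all independent. If $C_t=l\ge1$, covariate $(d,i)$ equals $d_l$, and $\epsilon_t$ equals $2$ or $-1/2$ with probabilities $1/5$ and $4/5$. Finally, with probability $n^{-2}$, replace all covariates of an observation by independent signs. This makes $E[x_tx_t']$ nonsingular, and $awp1$ it affects no observation, so we ignore it. Then
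\[
\sqrt n(T-\tilde T)=D+M(\one)-M(\eta),\qquad D\equiv\sum_{l=1}^J\Big(\Big|\sum_{t:C_t=l}\epsilon_t\Big|-\Big|\sum_{t:C_t=l}\eta_t\epsilon_t\Big|\Big).
\]
Here $M$ is formed from the signs $\sigma_{i,t}\epsilon_t$ of the $n(1+o_p(1))$ observations with label zero. Conditioning on the labels, Lemma \ref{lm:signs} gives $M(\eta)-M(\one)\le O_p(\sqrt{n/J})=o_p(J)$.

Each label $l\ge1$ occurs a Binomial$(n,\rho/n)$ number of times. If $E|\eta_t|<1$, a label that occurs once contributes a positive constant to $D$ in expectation. Hence $E[D]/J\ge c\rho-K\rho^2$.

Otherwise $\eta_t$ is a random sign, and labels that occur once contribute zero. For the two point errors, $E|\epsilon_1+\epsilon_2|=32/25$ and $E|\epsilon_1-\epsilon_2|=20/25$. So a label that occurs twice contributes $6/25$ in expectation, and $E[D]/J\ge c\rho^2-K\rho^3$.

In both cases $E[D]\ge cJ$ for small fixed $\rho$. Deleting observation $t$ changes $D$ by at most $2(1+|\eta_t|)I(C_t\ne0)$, so the Efron--Stein inequality gives $\mathrm{Var}(D)\le KJ$. Thus $D\ge cJ/2$ $awp1$, and the claim follows.

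\textbf{Claim (b).} Apply Lemma \ref{lm:signs} with $N=k$ and $\sigma_{i,t}=x_{\theta,i,t}\epsilon_t$. Since $E[\eta_t^3]=1$ rules out random signs, $E[\eta_t^4]>1$. The negative term of order $L^2/n$ dominates, so $M(\eta)<M(\one)$ $awp1$.

\textbf{Claim (c).} Let $Z_i=dP_i/dP_0$. Under $P_0$ and given $(y_t)_{t\le n}$, the $Z_i$ are independent with mean one. Also $E_0[Z_i^2]=(1-\mu^2)^{-n}\le e^{2n\mu^2}\le k^{1/2}$. Hence $E_0|k^{-1}\sum_iZ_i-1|\le k^{-1/4}$. This bounds the average power minus the size of any test. \QED

\begin{thebibliography}{99}\small

\bibitem{AL} Aronow, P. M. and P. Lopatto (2026): ``Optimal Central Limit Theorem for Bounded Random Variables in High Dimensions,'' arXiv:2609.07067.

\bibitem{C05} Chatterjee, S. (2005): ``A Simple Invariance Theorem,'' arXiv:math/0508213.

\bibitem{C14} Chatterjee, S. (2014): \emph{Superconcentration and Related Topics}, Springer.

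\bibitem{CCK13} Chernozhukov, V., D. Chetverikov and K. Kato (2013): ``Gaussian Approximations and Multiplier Bootstrap for Maxima of Sums of High-Dimensional Random Vectors,'' \emph{Annals of Statistics}, 41, 2786--2819.

\bibitem{CCKK22} Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2022): ``Improved Central Limit Theorem and Bootstrap Approximations in High Dimensions,'' \emph{Annals of Statistics}, 50, 2562--2586.

\bibitem{CCKK26} Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2026): ``Sharp High-Dimensional Gaussian Approximations over Rectangles without Covariance Restrictions,'' arXiv:2611.21474.

\bibitem{CCK23} Chernozhukov, V., D. Chetverikov and Y. Koike (2023): ``Nearly Optimal Central Limit Theorem and Bootstrap Approximations in High Dimensions,'' \emph{Annals of Applied Probability}, 33, 2374--2425.

\bibitem{Cox} Cox, D. R. (1975): ``A Note on Data-Splitting for the Evaluation of Significance Levels,'' \emph{Biometrika}, 62, 441--444.

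\bibitem{DZ} Deng, H. and C.-H. Zhang (2020): ``Beyond Gaussian Approximation: Bootstrap for Maxima of Sums of Independent Random Vectors,'' \emph{Annals of Statistics}, 48, 3643--3671.

\bibitem{FK} Fang, X. and Y. Koike (2021): ``High-Dimensional Central Limit Theorems by Stein's Method,'' \emph{Annals of Applied Probability}, 31, 1660--1686.

\bibitem{Hill} Hill, J. B. (2023): ``Testing Many Zero Restrictions in a High Dimensional Linear Regression Setting,'' arXiv:2301.09172.

\bibitem{KR} Kim, I. and A. Ramdas (2024): ``Dimension-Agnostic Inference Using Cross U-Statistics,'' \emph{Bernoulli}, 30, 683--711.

\bibitem{Koike} Koike, Y. (2024): ``High-Dimensional Bootstrap and Asymptotic Expansion,'' arXiv:2404.05006.

\bibitem{Liu} Liu, R. Y. (1988): ``Bootstrap Procedures under Some Non-I.I.D. Models,'' \emph{Annals of Statistics}, 16, 1696--1708.

\bibitem{LM} Lopes, M. E. and R. Masini (2026): ``High-Dimensional Gaussian and Bootstrap Approximation: Near $1/\sqrt n$ Rates with General Covariance,'' arXiv:2611.17923.

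\bibitem{LV} Luedtke, A. R. and M. J. van der Laan (2018): ``Parametric-Rate Inference for One-Sided Differentiable Parameters,'' \emph{Journal of the American Statistical Association}, 113, 780--788.

\bibitem{Mam} Mammen, E. (1993): ``Bootstrap and Wild Bootstrap for High Dimensional Linear Models,'' \emph{Annals of Statistics}, 21, 255--285.

\bibitem{Men} Mendelson, S. (2016): ``Upper Bounds on Product and Multiplier Empirical Processes,'' \emph{Stochastic Processes and their Applications}, 126, 3652--3680.

\end{thebibliography}

\end{document}
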